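\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}{Proposition}
\renewcommand{\themainthm}{\Roman{mainthm}}
\renewcommand{\themainprop}{\Roman{mainprop}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\cA}{\mathsf A}
\newcommand{\cB}{\mathsf B}
\newcommand{\cC}{\mathsf C}
\newcommand{\cD}{\mathsf D}
\DeclareMathOperator{\tr}{tr}

\title{Strictly jammed packings of congruent balls\\ with arbitrarily low density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jamming threshold of $\R^d$ is the infimum of the densities of strictly jammed packings of congruent balls. We prove that it is zero for every $d\ge16$. We construct periodic packings of arbitrarily low density such that (I) no motion is possible unless the volume increases, whatever period cell is used; (II) if the balls shrink slightly, the packing remains trapped near its initial position; (III) as a result, the configuration space of hard spheres on a flat torus can be disconnected at arbitrarily low density. The packings are lifted from an explicit planar framework, and all estimates can be checked by hand. The problem remains open for $2\le d\le15$.
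\end{abstract}

\section{Introduction}

A packing of hard balls is jammed if the balls hold one another in place. Jammed packings serve as models of granular materials, colloids and glasses \cite{TS10}. They also obstruct the Markov chains used to sample hard spheres, which can neither enter nor leave them \cite{Kahle,Hollmer}. In both settings one would like to know how sparse a jammed packing can be.

The answer depends on which motions are allowed. B\"or\"oczky \cite{Bor} found packings of congruent disks of density zero in which no single disk can move, and Kahle \cite{Kahle} fitted such packings into a square. They come apart when several disks move together \cite{Hollmer}. The mechanically relevant notion is \emph{strict jamming}, which forbids all collective motions, including shears and compressions of the period cell.

Torquato and Stillinger \cite{TS07,TS10} asked for the lowest density of a strictly jammed packing of congruent balls, the \emph{jamming threshold}. Their candidates have density $\sqrt3\pi/8\approx0.68$ in the plane and $\sqrt2\pi/9\approx0.49$ in space. The closest work to ours is by Dennis and Corwin \cite{DC}, who stiffen B\"or\"oczky's construction in dimensions 2 and 3 by adjusting the radii of individual balls. They check strict jamming by linear programming for finitely many sizes, and conjecture that arbitrarily sparse examples also exist in higher dimensions. For congruent balls, we know of no dimension $d\ge2$ in which the threshold has been determined, or has been shown to be positive.

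We determine it in all dimensions $d\ge16$. Our results are three theorems, given informally here and precisely in Section \ref{sec:main}.
\begin{enumerate}[(I)]
\item There are strictly jammed periodic packings of congruent balls with arbitrarily low density.
\end{enumerate}
So the threshold is zero. This also proves the conjecture of Dennis and Corwin in these dimensions, with a single radius.
\begin{enumerate}[(I)]\setcounter{enumi}{1}
\item If the balls shrink slightly, there are radii $\eta_1<\eta_2$ such that every packing of no greater volume is within $\eta_1$ of the original one, or at least $\eta_2$ away from it.
\end{enumerate}
This is the analogue for packings of the almost-rigidity of Holmes-Cerfon, Theran and Gortler \cite{HTG}.
\begin{enumerate}[(I)]\setcounter{enumi}{2}
\item At arbitrarily low density, the configuration space of hard spheres on a large flat torus can have many components of positive volume.
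\end{enumerate}
The question of when such spaces are connected is raised in \cite{Diaconis,Kahle,CGKM}.

From \cite{HTG} we take the idea of combining the energy of a stress with the stiffness of the edges to exclude an annulus in configuration space. It reduces all three theorems to finding a sparse packing with a suitable stress and no infinitesimal flex. Like the examples in \cite{HTG}, our packing lies close to a singular framework. Here the singular framework consists of straight rows under compression. We bend the outer rows by an exponentially decaying amount, which is enough to make them hold everything else together.

Section \ref{sec:review} reviews jamming and Section \ref{sec:main} states the theorems. Section \ref{sec:example} describes the linkage that bends the rows. Section \ref{sec:columns} explains how to lift a planar framework to a packing in $\R^d$, and Section \ref{sec:framework} constructs the framework we need. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} lists open problems.

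\section{Review of jamming}\label{sec:review}

\subsection{Strict jamming, stresses, and infinitesimal flexes}

All balls have diameter 1 unless we say otherwise. A packing is a set of centers $p_i\in\R^d$ with $|p_i-p_j|\ge1$, and a \emph{contact} is a pair at distance 1. Suppose the packing is invariant under a lattice $\Lambda$. A \emph{$\Lambda$-displacement} $w$ assigns a vector to each center, so that for some matrix $E$,
\begin{equation}\label{disp}
w(p_i+\ell)=w(p_i)+E\ell\qquad(\ell\in\Lambda).
\end{equation}
The packing is \emph{strictly jammed with respect to $\Lambda$} if every continuous family of packings $p+w(t)$ with $w(0)=0$ and $\det(I+E(t))\le1$ is a family of congruences \cite{DTSC}. The condition becomes stronger when $\Lambda$ is replaced by a sublattice \cite{CSS}. We require it for all sublattices of finite index.

A \emph{stress} assigns a number $\omega_{ij}\ge0$ to each contact, periodically. It is a \emph{self-stress} if $\sum_j\omega_{ij}(p_i-p_j)=0$ for every $i$. It is \emph{isotropic} if its tensor
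\begin{equation}\label{tensor}
\sum\omega_{ij}(p_i-p_j)(p_i-p_j)^T,
\end{equation}
summed over the contacts in one period, equals $\Pi I$ for some $\Pi>0$. For an isotropic self-stress, summation by parts gives
\begin{equation}\label{work}
\sum\omega_{ij}(p_i-p_j)\cdot(w_i-w_j)=\Pi\tr E .
\end{equation}
A displacement is an \emph{infinitesimal flex} of a set of contacts if $(p_i-p_j)\cdot(w_i-w_j)=0$ on each of them. It is \emph{trivial} if it is an infinitesimal congruence. The usual certificate of strict jamming is an isotropic self-stress whose support has only trivial flexes. It goes back to the theory of tensegrities \cite{RW,Connelly,DTSC}.

\subsection{A challenge in building sparse packings}

A sparse jammed packing of disks has large holes, and each must be bounded by a strictly convex chain of disks. So most of the chain is almost straight, but none of it is exactly straight. Every disk in the chain needs a rigid support, and each support must have a slightly different height. B\"or\"oczky's supports have the right heights but too few contacts to be rigid. Dennis and Corwin obtain the missing contacts by varying the radii. With one radius, the small differences in height must come from a mechanism.

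\section{Main results}\label{sec:main}

\subsection{Setup}

Fix $d\ge16$. For each large even integer $N$ we construct a packing $\mathcal P_N$ in $\R^d$ with period lattice $\Lambda_N$. Let $\Lambda\subset\Lambda_N$ be any sublattice of finite index. To remove congruences, let $\mathcal C$ be the space of $\Lambda$-displacements that vanish at one chosen ball and have $E$ symmetric. Give $\mathcal C$ any Euclidean norm.

\subsection{Theorems}

\begin{mainthm}\label{thm:jam}
For all sufficiently large even $N$, the packing $\mathcal P_N$ is strictly jammed with respect to every such $\Lambda$. Its density is at most $C_d/N$, where $C_d$ depends only on $d$. Hence the jamming threshold of $\R^d$ is zero.
\end{mainthm}

\begin{remark}
There are no rattlers: every ball of $\mathcal P_N$ is held in place.
\end{remark}

The second theorem allows the balls to shrink.

\begin{mainthm}\label{thm:almost}
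Given $N$ and $\Lambda$ as above, there is a constant $K$ with the following property. Let $\delta\ge0$ and $w\in\mathcal C$. Suppose that $\det(I+E)\le1$, and that all squared distances in $p+w$ are at least $1-\delta$. Then
\[
|w|\le\eta_1=2K\delta\qquad\text{or}\qquad|w|\ge\eta_2=\frac1{2K}.
\]
\end{mainthm}

When $\eta_1<\eta_2$, a continuous motion cannot cross from one range to the other. This has a topological consequence.

\begin{mainthm}\label{thm:components}
Let $\mathcal P_N$ have $n$ balls in the torus $\R^d/\Lambda$. For all sufficiently small $\delta>0$, the configuration space of $n$ labelled balls of diameter $\sqrt{1-\delta}$ in this torus has at least $(n-1)!$ path components with nonempty interior.
\end{mainthm}

The density here is at most $C_d/N$, and the torus can be made arbitrarily large in every direction.

\section{An example: a row of rockers}\label{sec:example}

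Write $\e(\theta)=(\cos\theta,\sin\theta)$. The following constants are used throughout:
\begin{gather*}
s=\sqrt{5/12},\qquad r=\sqrt{2/3},\qquad s\,\e(\tau)=(1/2,\,r/2),\qquad\tau\approx39.23^\circ,\\
\alpha_*=90^\circ-2\tau=\arcsin(1/5)\approx11.537^\circ .
\end{gather*}
Fix points $f_i=(i,0)$. A \emph{rocker} is a triangle $f_iu_ic_i$ with sides $1,s,s$, where
\begin{equation}\label{rocker}
u_i=f_i+\e(90^\circ+\alpha_i),\qquad c_i=f_i+s\,\e(\theta_i),\qquad\theta_i=90^\circ+\alpha_i-\tau .
\end{equation}
Each rocker pushes the next through an edge $c_iu_{i+1}$ of length $s$ (Figure \ref{fig}). To arrange this, let $u_{i+1}$ be the reflection of $f_i$ in the line $c_if_{i+1}$. Writing $c_i-f_i=(x,y)$, we get
\[
\alpha_{i+1}=F(\alpha_i):=90^\circ-2\arctan\frac y{1-x},
\]
and
\[
u_{i+1}-c_i=s\,\e(\gamma_{i+1}),\qquad\gamma_{i+1}=\tau+\alpha_{i+1}-\alpha_i .
\]

\begin{lemma}\label{lem:F}
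We have $F(\alpha_*)=\alpha_*$, and $1/6\le F'\le2/7$ on $[5.8^\circ,\alpha_*]$. If $\alpha_0\in[5.8^\circ,6^\circ]$, then $\alpha_1\in[10.2^\circ,10.3^\circ]$ and the $\alpha_i$ increase strictly to $\alpha_*$.
\end{lemma}

\begin{proof}
At $\alpha_*$ we have $(x,y)=(0.3,\,0.7r)$, so the arctangent equals $\tau$. On the whole interval, $(x,y)\in[0.3,0.356]\times[0.538,0.572]$. Since $x'=-y$ and $y'=x$, we find $F'=(10-24x)/(17-24x)$, which gives the bounds. Finally, $F(5.8^\circ)\approx10.209^\circ$ and $F(6^\circ)\approx10.243^\circ$.
\end{proof}

So the rockers approach a periodic state geometrically, and a chain resting on the points $u_i$ will be convex. This cannot be done with disks in the plane, because $s<1$, and because consecutive $u_i$ are less than 1 apart. We use the other $d-2$ dimensions to remove both difficulties.

\begin{figure}
\centering
\begin{tikzpicture}[scale=2.1,v/.style={circle,fill,inner sep=1.3pt}]
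\draw[dashed] (-1.177,-.408)--(.15,1.89);
\node[left] at (-1.177,-.408) {$O$};
\foreach \i/\x/\y/\h in {0/-.103/.995/1.632,1/.822/.984/1.605,2/1.806/.981/1.597,3/2.802/.980/1.594}{
 \draw (\i,-.816)--(\i,0)--(\x,\y)--(\i,\h);
 \draw (\i,0)--(\i-.5,-.408)--(\i,-.816);
 \node[v,label=above left:{$f_{\i}$}] at (\i,0){};
 \node[v,label=below:{$f_{\i}'$}] at (\i,-.816){};
 \node[v,label=below:{$z_{\i}$}] at (\i-.5,-.408){};
 \node[v,label=right:{$u_{\i}$}] at (\x,\y){};
 \node[v,label=above right:{$a_{\i}$}] at (\i,\h){};}
\foreach \i/\x/\y in {0/.355/.539,1/1.313/.565,2/2.304/.570}{
 \draw (\x,\y)--(\i,0)--(\i+.5,-.408)--(\i,-.816);
 \node[v,label=right:{$c_{\i}$}] at (\x,\y){};}
\draw (0,0)--(3.3,0) (0,-.816)--(3.3,-.816);
\draw (0,1.632)--(1,1.605)--(2,1.597)--(3.3,1.594);
\draw (-.5,-.408)--(-.603,.586)--(-.103,.995)--(.355,.539)--(.822,.984)--(1.313,.565)--(1.806,.981)--(2.304,.570)--(2.802,.980);
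\node[v,label=left:{$c_{-1}$}] at (-.603,.586){};
\end{tikzpicture}
\caption{The left end of a beam, showing the core and the upper side. The lower side is the mirror image of the upper side. The neighboring beam is the reflection in the dashed line.}\label{fig}
\end{figure}

\section{Packings that fiber over a planar framework}\label{sec:columns}

Write $\R^d=\R^2\times\R^{d-2}$, and call the second factor the \emph{fiber}. Over each vertex of a planar framework we place a periodic subset of the fiber, its \emph{column}. Two columns whose subsets are far apart can stand close together in the plane. Fibered packings are familiar in the study of dense packings \cite{CS}.

\subsection{Colors and classes}

Let $y_1,\dots,y_4\in\R^3$ be the vectors $\sqrt2(\pm1,\pm1,\pm1)$ with an even number of minus signs. They generate a body-centered cubic lattice, with the single relation $\sum y_j=0$. So the \emph{degree} $\deg\sum n_jy_j=\sum n_j$ is well defined modulo 4. The nonzero lattice vectors of squared length less than 16 are $\pm y_j$, of squared length 6, and $y_i+y_j$ for $i\ne j$, of squared length 8.

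Take mutually orthogonal copies $b_1,\dots,b_m$ of this tetrahedron. Take one more orthogonal set $b_0$, consisting of one, two or four vertices of a further copy. Call these sets \emph{blocks}. Since $d\ge16$, we can choose them to span $\R^{d-3}$ with $m\ge4$. From now on $y_j$ ranges over the vectors of all the blocks, and degrees are added over the blocks. Give the fiber coordinates $(h,y)\in\R\times\R^{d-3}$ and the norm
\[
\|(h,y)\|^2=(h^2+|y|^2)/12 .
\]
The vectors $g_j=(1,y_j)$ sum to $(4,0)$ over each tetrahedron. They generate the lattice $\mathcal L$ of pairs $(h,y)$ with $y$ in the lattice of the $y_j$ and $h\equiv\deg y\pmod4$.

There are four \emph{colors}:
\begin{gather*}
\cA=\{(h,y)\in\mathcal L:h\text{ even}\},\qquad\cB=\{(h,y)\in\mathcal L:h\text{ odd}\},\\
\cC=\cA+(2,0),\qquad\cD=\cB+(2,0).
\end{gather*}
Call $\cA,\cC$ \emph{even} and $\cB,\cD$ \emph{odd}. The reflection $h\mapsto-h$ preserves $\cA$ and $\cC$, and exchanges $\cB$ with $\cD$. So every pair consisting of an even and an odd color is congruent to $(\cA,\cB)$.

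Divide the indices $j$ into four \emph{groups}: $G_1=b_1$, $G_2=b_2$, $G_3=b_3$, and the rest, $G_0$. Every group contains a tetrahedron, and $G_0$ contains at least two blocks. The \emph{parity vector} of $(h,y)$, in $(\mathbb Z/2)^4$, lists the degrees modulo 2 of the components of $y$ in the four groups. Its \emph{class} is its parity vector modulo $(1,1,1,1)$.

Each color splits into four classes, which are cosets of a lattice $\Gamma$ of index 4 in $\cA$. A class of $\cA$ and a class of $\cB$ differ by a unique unit vector of $(\mathbb Z/2)^4$, so they determine a group $G$. If $x$ is in either class, then $x\pm g_j$ is in the other exactly when $j\in G$.

\begin{lemma}\label{lem:dist}
Distinct points of one color are at least 1 apart. The squared distance from $\cA$ to $\cB$ is $7/12$, attained only by the differences $\pm g_j$. The squared distance from $\cA$ to $\cC$ is $1/3$, attained only by $\pm(2,0)$, and it is at least 1 between different classes.
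\end{lemma}

\begin{proof}
Let $(h,y)\ne0$ be the difference. If $y$ is nonzero in two blocks, then $|y|^2\ge12$. This includes the case of two different even classes. Otherwise $|y|^2\ge16$ or $|y|^2\in\{0,6,8\}$. In the last three cases $(h,y)\in\mathcal L$ forces $h\equiv0$, $\pm1$, $2\pmod4$ respectively, and the claims follow.
\end{proof}

The lattice $\cA$ contains the following unit vectors, which we call \emph{internal}:
\begin{equation}\label{internal}
g_i-g_j\quad(i,j\text{ in different blocks}),\qquad(\pm2,\,y_i+y_j)\quad(i\ne j\text{ in one block}).
\end{equation}
The second family includes $g_i+g_j$, and it lies in $\Gamma$.

Suppose each vertex of a planar framework is given a color and a nonempty set of classes of that color. Their union is its column, which is \emph{full} if it has all four classes. Odd columns will always be full. By Lemma \ref{lem:dist}, the columns form a packing provided the vertices are at least the following distances apart:
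\begin{equation}\label{table}
\begin{array}{ll}
s&\text{if one color is even and the other is odd},\\
1&\text{if the colors are equal and a class is shared},\\
r&\text{if the colors are $\cA,\cC$ or $\cB,\cD$, and a class is shared}.
\end{array}
\end{equation}
Even vertices that share no class impose no condition on each other. Every edge of our framework will have exactly the length listed in \eqref{table}, so it lifts to a family of contacts.

\subsection{Stresses inside a column}

Each internal vector arranges a full column into straight lines of touching balls. A constant stress on these lines is a self-stress. We use such stresses to correct the tensor \eqref{tensor}. Let $\hat h=(1,0)$, and for each block put
\[
Q_b=\sum_{j\in b}y_jy_j^T,\qquad U_b=\sum_{\{i,j\}\subset b}\big(4\hat h\hat h^T+(y_i+y_j)(y_i+y_j)^T\big).
\]
Let $\mathcal D$ be the span of these tensors. For a tetrahedron, $Q_b$ is 8 times the projection onto its span, and $U_b=24\hat h\hat h^T+2Q_b$. So $\hat h\hat h^T\in\mathcal D$.

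\begin{lemma}\label{lem:iso}
The identity lies in $\mathcal D$. Every tensor in $\mathcal D$ close enough to it is a combination of the tensors $xx^T$, over all internal vectors $x$, with strictly positive coefficients.
\end{lemma}

\begin{proof}
Summing $xx^T$ over the second family in \eqref{internal} gives $2U_b$. Averaging over the first gives $Q_b/|b|+Q_{b'}/|b'|$, since one of any two blocks sums to zero. These tensors span $\mathcal D$, so it suffices to write $I$ as a strictly positive combination of them.

If $|b_0|=2$, give $U_{b_0}$ the coefficient $1/16$. Give the tetrahedral $U_b$ a common coefficient, at most $1/96$, so that $\hat h\hat h^T$ has total coefficient 1. What remains of $I$ is $\sum\mu_bQ_b/|b|$. Here $\mu_b$ has a common value of at least $5/12$ on tetrahedra, and equals $1/4$ or $1/6$ on a block of size 2 or 1. If $|b_0|<4$, divide $\mu_{b_0}$ equally among the pairs containing $b_0$. Divide what remains equally among the pairs of tetrahedra.
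\end{proof}

\subsection{Flexes of two touching columns}

Consider columns $X\subset\cA$ and $Y=\cB$ over the ends of an edge vector $\nu$ of length $s$. Write the velocity of a ball as $(v,\zeta)\in\R^2\times\R^{d-2}$, and assume it is a periodic function on the fiber. Put $\psi=\nu\cdot v$ and $\zeta^j=\langle g_j,\zeta\rangle$. The flex equations between the columns are
\begin{equation}\label{flex}
\psi(x\pm g_j)-\psi(x)\pm\big(\zeta^j(x\pm g_j)-\zeta^j(x)\big)=0\qquad(x\in X).
\end{equation}

\begin{mainprop}\label{prop:columns}
Suppose that \eqref{flex} holds, together with the flex equations for the internal contacts of $X$ and of $Y$.
\begin{enumerate}[(a),nosep]
\item If $X$ is full, then $\psi$ and $\zeta$ are constant on $X\cup Y$.
\item If $X$ is one class and $\zeta=0$ on $Y$, then $\zeta=0$ on $X$.
\item If $X$ is one class, on which $\zeta=0$ and $\psi$ is constant, then $\zeta=0$ and $\psi$ is constant on $Y$.
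\end{enumerate}
\end{mainprop}

\begin{proof}
(a) By Fourier decomposition we may assume $(\psi,\zeta)=t(x)(\psi_X,\zeta_X)$ on $X$, and likewise on $Y$, for a character $t$ of $\mathcal L$. Put $t_j=t(g_j)$. We may replace all $t_j$ by $-t_j$, since this does not change $t$ on $\cA$. Equation \eqref{flex} becomes
\begin{equation}\label{fourier}
t_j^{\pm1}\psi_Y-\psi_X\pm(t_j^{\pm1}\zeta_Y^j-\zeta_X^j)=0 .
\end{equation}
If all $t_j=1$, this gives $\psi_X=\psi_Y$ and $\zeta_X=\zeta_Y$. So assume $t$ is nontrivial on $\cA$. We show that the mode vanishes. For both $\zeta_X$ and $\zeta_Y$, the internal contacts give
\begin{equation}\label{int}
\begin{aligned}
(t_i-t_j)(\zeta^i-\zeta^j)&=0&&\text{in different blocks},\\
(t_it_j-1)(\zeta^i+\zeta^j)&=0&&\text{in one block}.
\end{aligned}
\end{equation}
Put $o_j=t_j-t_j^{-1}$. Then $(o_i-o_j)(\zeta^i-\zeta^j)=0$ in the first case and $(o_i+o_j)(\zeta^i+\zeta^j)=0$ in the second. Add these over all pairs in $b_1\cup b_2$. Since $\sum_{b_1}\zeta^j=\sum_{b_2}\zeta^j$, the result is $6\sum_{b_1\cup b_2}o_j\zeta^j=0$.

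Summing \eqref{fourier} over both signs and over $j\in b_1\cup b_2$ now gives $\psi_X=\mu\psi_Y$, where $\mu$ is the mean of these eight numbers $\operatorname{Re}t_j$. Symmetrically, $\psi_Y=\mu\psi_X$. If $\psi_X\ne0$, then $\mu=\pm1$, so we may assume $t_j=1$ on $b_1\cup b_2$. Then $\psi_X=\psi_Y$, and $\zeta_X^j=\zeta_Y^j$ for these $j$. Choose $i$ with $t_i\ne1$. By \eqref{int}, $\zeta_X^i=\zeta_Y^i$, so \eqref{fourier} gives $\psi_X\pm\zeta_X^i=0$, a contradiction. Hence $\psi_X=\psi_Y=0$.

It follows that $\zeta_X^j=t_j\zeta_Y^j=t_j^{-1}\zeta_Y^j$ for all $j$. If some $\zeta_Y^i\ne0$, then $t_i=\pm1$, and we may assume $t_i=1$. Choose $j$ with $t_j\ne1$. By \eqref{int}, $\zeta_X^j=\zeta_Y^j=\pm\zeta_Y^i\ne0$. This contradicts $\zeta_X^j=t_j\zeta_Y^j$.

(b) Decompose into characters of $\Gamma$, extended to $\mathcal L$. Let $\psi_G$ be the amplitude on the class of $Y$ joined to $X$ by the group $G$. For $j\in G$, equation \eqref{flex} gives
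\[
\psi_X=(\operatorname{Re}t_j)\psi_G,\qquad2\zeta_X^j=(t_j-t_j^{-1})\psi_G .
\]
If $\psi_G=0$, then $\zeta_X^j=0$. Otherwise these $t_j$ have a common real part, so two of the four values on a tetrahedron in $G$ coincide. The second line of \eqref{int} forces this value to be $\pm1$. So all these $t_j$ are real, and again $\zeta_X^j=0$.

(c) For $x\in Y$, let $G(x)$ be the group joining $x$ to $X$. The two signs in \eqref{flex} show that $\psi(x)$ equals the constant on $X$, and that $\zeta^j(x)=0$ for $j\in G(x)$. In particular $\sum_{j\in b}\zeta^j(x)=0$ for one tetrahedron $b$, and so for all of them.

Let $G(x)\ne G_0$, $i\in G(x)$ and $j\in G_0$. The points $x\pm(g_j-g_i)$ have group $G_0$, so their contacts with $x$ give
\begin{equation}\label{swap}
\zeta^j(x)=-\zeta^i\big(x\pm(g_j-g_i)\big).
\end{equation}
Take $j,k\in G_0$ in different blocks, and put $x'=x+g_j-g_k$. Applying \eqref{swap} at $x$ and $x'$ gives $\zeta^j(x)=\zeta^k(x')$ and $\zeta^k(x)=\zeta^j(x')$. The contact $xx'$ then gives $\zeta^j(x)=\zeta^k(x)$. So $\zeta^j(x)$ is the same for all $j\in G_0$, and it vanishes because it sums to zero over a tetrahedron. By \eqref{swap}, $\zeta=0$ at every point with group $G_0$.

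Finally let $G(x)=G_3$, say. For $i\in G_1$ and $k\in G_2$, the point $x+g_i-g_k$ has group $G_0$. Its contact with $x$ gives $\zeta^i(x)=\zeta^k(x)$, so these components also vanish.
\end{proof}

\section{A sparse planar framework}\label{sec:framework}

We build a beam of length about $2N$ and bounded width, and join copies of it in a honeycomb.

\subsection{Construction}

The \emph{core} of the beam has vertices $f_i=(i,0)$ and $f_i'=(i,-r)$ for $0\le i\le2N$, and $z_i=(i-\frac12,-\frac r2)$ for $0\le i\le2N+1$. Its edges are $f_if_{i+1}$, $f_i'f_{i+1}'$, $f_if_i'$, and all pairs at distance $s$. It is a triangulated strip, so it is infinitesimally rigid.

We describe the upper left quarter of the rest of the beam. The other three quarters are its reflections in the lines $x=N$ and $y=-r/2$. Take $u_0,\dots,u_N$ and $c_0,\dots,c_{N-1}$ with their edges from Section \ref{sec:example}. Add the vertex
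\[
c_{-1}=u_0+z_0-f_0,
\]
joined to $u_0$ and $z_0$ by edges of lengths $s$ and 1. Put $\gamma_0=\tau$, so that $u_0-c_{-1}=s\,\e(\gamma_0)$. Finally, add a chain $a_0\cdots a_N$ of unit edges, together with the edges $a_iu_i$, as follows.

\begin{lemma}\label{lem:chain}
There are $\alpha_0\in[5.8^\circ,6^\circ]$ and points $a_i=u_i+s\,\e(90^\circ-\beta_i)$ with $a_{i+1}-a_i=\e(-\sigma_i)$, such that:
\begin{enumerate}[(i),nosep]
\item $a_i$ has abscissa $i+\xi_i$, where $0\le\xi_i\le0.002$ and $\xi_N=0$;
\item $0.026\le\sin\sigma_0\le0.042$ and $0<\sin\sigma_{i+1}\le0.4\sin\sigma_i$;
\item $\beta_i\in[9^\circ,18.25^\circ]$ and $\beta_0=\tau-30^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We need $s\sin\beta_i=\sin\alpha_i+\xi_i$. The height of $a_i$ is then $\Phi(\alpha_i,\xi_i)$, where
\[
\Phi(\alpha,\xi)=\cos\alpha+\sqrt{s^2-(\sin\alpha+\xi)^2}.
\]
On $[5.8^\circ,\alpha_*]\times[0,0.002]$ the angle $\beta$ is in the stated range, and $\Phi\in[1.59,1.64]$. With angles in radians,
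\[
0<-\Phi_\xi=\tan\beta\le0.33,\qquad0<-\Phi_\alpha=\sin\alpha+\cos\alpha\tan\beta\le0.53 .
\]
Moreover $-\Phi_\alpha$ increases with $\xi$, and it is at least $0.45$ for $\alpha\ge10.2^\circ$.

Fix $\alpha_0\in[5.8^\circ,6^\circ]$ and work down from $\xi_N=0$. Given $\xi_{i+1}$, put
\[
\Delta_i=\Phi(\alpha_i,\xi_{i+1})-\Phi(\alpha_{i+1},\xi_{i+1}),\qquad0<\Delta_i\le0.53(\alpha_{i+1}-\alpha_i)\le0.042 .
\]
We must solve
\[
\sin\sigma_i=\Phi(\alpha_i,\xi_i)-\Phi(\alpha_{i+1},\xi_{i+1}),\qquad\xi_i=\xi_{i+1}+1-\cos\sigma_i .
\]
The right side of the first equation decreases from $\Delta_i$ as $\sigma_i$ increases from 0. So there is a unique solution with $0<\sin\sigma_i<\Delta_i$, and it is continuous in $\alpha_0$. In this range $1-\cos\sigma\le0.51\sin^2\sigma$. Hence $\sin\sigma_i\ge0.99\Delta_i$, and
\[
\xi_i\le0.51\cdot0.53^2(\alpha_*-\alpha_0)^2<0.002,
\]
so the induction continues.

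For $i\ge1$, Lemma \ref{lem:F} gives $\sin\sigma_{i+1}/\sin\sigma_i\le\frac27\cdot0.53/(0.99\cdot0.45)<0.4$. For $i=0$,
\begin{align*}
\sin\sigma_0&\ge0.99\big(\Phi(6^\circ,0)-\Phi(10.2^\circ,0)\big)>0.026,\\
\sin\sigma_1&\le0.53\cdot\tfrac56(\alpha_*-10.2^\circ)<0.0104 .
\end{align*}
This proves (i) and (ii). The last condition says that $\sin\alpha_0+\xi_0=(\sqrt2-1)/4\approx0.10355$. The left side is below $0.1031$ at $5.8^\circ$ and above $0.1045$ at $6^\circ$, so some $\alpha_0$ satisfies it.
\end{proof}

By (iii),
\begin{equation}\label{mirror}
a_0-c_{-1}=2s\cos(30^\circ-\beta_0)\,\e(60^\circ).
\end{equation}
Call the line through these two points a \emph{mirror}. It meets the axis $y=-r/2$ at a point $O$ with $|Oc_{-1}|=2\cos\alpha_0/\sqrt3$. The two mirrors at each end bound a sector of $120^\circ$. We can therefore place a beam on every edge of a regular honeycomb, with the points $O$ at its vertices. Adjacent beams are reflections of each other in a mirror, and they share the vertices $a_0,c_{-1}$ on it. Call the resulting framework $\mathcal F_N$.

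Give $f_i$ and the upper $u_i$ color $\cA$. Give $f_i'$ and the lower $u_i$ color $\cC$. The remaining colors are symmetric under both reflections of the beam. On the left half, all $a_i$ have color $\cB$. The vertices $c_i$ and $z_i$ have color $\cB$ for even $i$ and $\cD$ for odd $i$, except that $z_0$ has color $\cD$.

Every column is full except those of the $u_i$. Label the even classes $0,1,2,3$. Number the three directions of the honeycomb by $k\in\{1,2,3\}$, and let $k',k''$ be the other two numbers. On a beam of direction $k$, and for $i\le N-2$, give $u_i$ class $k$ if $i$ is even and class 0 if $i$ is odd. Near the middle use
\[
\begin{array}{c|cc}
&u_{N-1}&u_N\\\hline
\text{left half}&\{0\}&\{k,k'\}\\
\text{right half}&\{k'\}&\{0,k''\}.
\end{array}
\]
The upper and lower sides get the same classes, and parallel beams are translates of each other.

\begin{lemma}\label{lem:packing}
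For large even $N$, the distances in $\mathcal F_N$ satisfy \eqref{table}, with equality on edges.
\end{lemma}

\begin{proof}
The claim about edges holds by construction, as do the inequalities within the core. Relative to $f_i$, the other vertices satisfy
\begin{gather*}
u_i\in[-0.2,-0.1]\times[0.97,1],\qquad c_i\in[0.3,0.356]\times[0.538,0.572],\\
a_i\in[0,0.002]\times[1.59,1.64],\qquad c_{-1}\in[-0.61,-0.6]\times[0.58,0.59],
\end{gather*}
where the last box is relative to $f_0$. These boxes show that an even and an odd vertex not joined by an edge are more than $s$ apart. They also show that the only further pairs of equal parity closer than 1 are of three kinds. Consecutive $u$'s, including the two copies of $u_N$, share no class. The pairs $c_ic_{i+1}$ for $i\ge-1$, and the pairs $c_iz_{i+1}$ for $i\ge0$, have different colors and are more than $0.9>r$ apart.

Adjacent beams lie on opposite sides of their mirror. The distance to the mirror exceeds $0.22$ for $u_0$, $0.58$ for $z_0$, and $0.81$ for every other vertex not on it. The two copies of $u_0$ share no class. The distance from $u_0$ to the other $z_0$ exceeds $0.8>s$, and every other pair across the mirror is more than 1 apart. Vertices on the mirror are covered by the previous paragraph. Nonadjacent beams are far apart when $N$ is large.
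\end{proof}

We define $\mathcal P_N$ to be the union of the columns over $\mathcal F_N$. Its period lattice $\Lambda_N$ is the product of the honeycomb lattice and $\Gamma$.

\subsection{A positive stress}

Different classes in a column may carry different forces. So we pass to the \emph{split framework}, which has one copy of each vertex for each of its classes. An edge of length $s$ joins all pairs of copies. An edge of length 1 or $r$ joins copies of equal class.

\begin{mainprop}\label{prop:stress}
For large even $N$, the split framework carries strictly positive compressive forces in equilibrium. They are periodic, and symmetric in the axis of each beam. Their totals on the edges of $\mathcal F_N$ have the rotational symmetry of the honeycomb. Each edge $a_ia_{i+1}$ carries a total of at least $1/2$, while the sum of the forces on the edges of lengths $s$ and $r$ in one beam is bounded independently of $N$.
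\end{mainprop}

\begin{proof}
We first find the total forces outside the core. Name them as follows:
\[
\begin{array}{c|ccccccc}
\text{edge}&a_ia_{i+1}&a_iu_i&u_if_i&u_ic_i&c_if_i&c_{i-1}u_i&c_{-1}z_0\\\hline
\text{force}&T_i&V_i&S_i&K_i&L_i&R_i&W
\end{array}
\]

\emph{The chain.} Put $T_0=1$ and $\sigma_N=0$. For $1\le i\le N$, define $T_i,V_i$ by
\begin{equation}\label{eqa}
T_{i-1}\e(-\sigma_{i-1})-T_i\e(-\sigma_i)+V_i\e(90^\circ-\beta_i)=0 .
\end{equation}
This balances $a_i$. At $a_N$ the auxiliary term $T_N$ cancels against its mirror image. Solving,
\[
V_i=\frac{T_{i-1}\sin(\sigma_{i-1}-\sigma_i)}{\cos(\beta_i-\sigma_i)}=\frac{T_i\sin(\sigma_{i-1}-\sigma_i)}{\cos(\beta_i-\sigma_{i-1})}>0 .
\]
The vertical components of \eqref{eqa} sum to $\sum_{i\ge1}V_i\cos\beta_i=\sin\sigma_0$. With the horizontal components, this gives
\begin{equation}\label{sumV}
\sum_{i\ge1}V_i\le0.045,\qquad0.99\le T_i\le1.02 .
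\end{equation}
At a vertex on a mirror, the components normal to the mirror cancel by symmetry. So $a_0$ is balanced by
\[
V_0=\frac{\cos(60^\circ+\sigma_0)}{\cos(30^\circ-\beta_0)}\in[0.49,0.54].
\]
For $i\ge1$, Lemma \ref{lem:chain} gives $V_i\ge1.5\,T_i\sin\sigma_i$ and $V_{i+1}\le T_i\sin\sigma_i/0.949$. Hence $V_{i+1}\le0.71V_i$, and this also holds for $i=0$. Note too that $V_1\ge0.015$.

\emph{The rockers.} Put $K_N=0$ and work down from $i=N$. Equilibrium at $u_i$ reads
\begin{align*}
R_i\cos(\gamma_i-\alpha_i)&=V_i\sin(\alpha_i+\beta_i)+K_i\sin\tau,\\
S_i\cos(\gamma_i-\alpha_i)&=V_i\cos(\beta_i+\gamma_i)-K_i\cos(\tau+\alpha_i-\gamma_i).
\end{align*}
Let $\chi_i=\theta_i-\gamma_{i+1}=\alpha_*+2\alpha_i-\alpha_{i+1}\in(0,2\alpha_*]$. Equilibrium at $c_i$ reads
\[
K_i=\frac{\sin\chi_i}{\sin2\tau}R_{i+1}\le0.4R_{i+1},\qquad L_i=\frac{\sin(2\tau+\chi_i)}{\sin2\tau}R_{i+1}\le1.03R_{i+1}.
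\]
So the forces $R_i,K_i,L_i$ are positive. We have $0<\gamma_i-\alpha_i\le33.44^\circ$, $\alpha_i+\beta_i\le29.8^\circ$ and $\beta_i+\gamma_i\le62.1^\circ$. Therefore $R_i\le0.6V_i+0.31R_{i+1}$, and by induction $R_i\le0.77V_i$. It follows that
\[
S_i\ge0.46V_i-K_i\ge0.24V_i>0 .
\]
Using \eqref{sumV} and $\cos\theta_i\le0.552$, we also get
\begin{equation}\label{margin}
S_0\ge0.21,\qquad S_0\sin\alpha_0>0.021,\qquad\sum_{i\ge0}L_i\cos\theta_i<0.02 .
\end{equation}

The vertex $c_{-1}$ lies on a mirror, and is balanced by $W=R_0\cos(60^\circ-\tau)/\cos(30^\circ+\alpha_0)$. The vertex $z_0$ is then balanced by equal forces on $z_0f_0$ and $z_0f_0'$, each with horizontal component $J=W\sin\alpha_0$. Both $J$ and $L_0$ are bounded below independently of $N$, and $J\tan\tau<0.05$.

\emph{Splitting the forces.} On an edge of length $s$ we may prescribe any positive shares for the classes at its two ends, by taking their products. Use equal shares at all vertices except the $f_i$ and $f_i'$. Divide the forces $T_i$, $W$ and $S_i$ equally among the copies of their edges. Then every copy of every vertex considered so far is balanced.

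\emph{The core.} Fix a small $\kappa>0$, independent of $N$. Let each class of $f_0$ other than $k$ receive force $\kappa$ from $c_0$, and a force with horizontal component $0.8\kappa$ from $z_0$. For $1\le i<N$, let each class of $f_i$ other than $k$ receive $\kappa L_i$ from $c_i$. Class $k$ receives the remainders.

The net load on every copy of every $f_i$ now points downward. For $0<i<N$ this is clear. It holds at $f_N$ because the two copies of $u_N$ cover all four classes. At $f_0$ it follows from $S_0\cos\alpha_0>J\tan\tau$ for class $k$, and from $\sin\theta_0>0.8\tan\tau$ for the other classes. The edges $f_if_i'$ balance these loads against their mirror images.

In each class, put on $f_if_{i+1}$, for $i<N$, the sum of the rightward loads on $f_0,\dots,f_i$. Only the forces $L_j$ push to the left. By \eqref{margin}, this sum exceeds $0.001$ in class $k$, and $(0.8-0.552-0.02)\kappa$ in the other classes. Treat the right half in the same way.

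Only the horizontal balance at $f_N$ remains. The errors in the four classes sum to zero, by symmetry of the total forces. They are $O(S_{N-1}+S_N)$, which tends to zero as $N$ grows. Cancel them by adjusting the shares of $J$ at the left end. For large $N$ all inequalities persist.

Finally, each rectangle $f_{i-1}f_if_i'f_{i-1}'$ has a self-stress that is positive on the four edges to its center $z_i$ and negative on its sides. Add the same small multiple of each, divided equally among the classes. All forces are now positive, and the bound on their sum follows from \eqref{sumV}.
\end{proof}

\subsection{Infinitesimal rigidity}

\begin{mainprop}\label{prop:rigid}
For large $N$, every infinitesimal flex of the planar bar framework $\mathcal F_N$ that satisfies \eqref{disp} on a sublattice of finite index is trivial.
\end{mainprop}

\begin{proof}
Each core moves rigidly. Measure the velocities $v$ in a beam relative to its core. Each quarter has a rate $\lambda=\dot\alpha_0$, and these rates determine all relative velocities, since each further vertex is attached to earlier ones by two nonparallel edges. The rates are periodic, so $|\lambda|$ has a maximum $M$ over all quarters of all beams. If $M=0$, every beam moves rigidly, and the flex is trivial because adjacent beams share two points.

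By Lemma \ref{lem:F}, $|\dot\alpha_i|\le(2/7)^iM$. Hence $|v(a_N)|=O((2/7)^NM)$, and for $i\ge1$,
\[
|v(a_i)\cdot\e(90^\circ-\beta_i)|=|\dot\alpha_i|\sin(\alpha_i+\beta_i)\le M/7 .
\]
Take the inner product of \eqref{eqa} with $v(a_i)$ and sum over $1\le i<N$. The terms in $T_i$ telescope, so \eqref{sumV} gives $|v(a_0)\cdot\e(-\sigma_0)|\le0.01M$ for large $N$. For some number $\rho$,
\[
v(c_{-1})=v(u_0)=-\lambda\e(\alpha_0),\qquad v(a_0)=-\lambda\e(\alpha_0)+\rho\,\e(-\beta_0).
\]
Both $\cos(\alpha_0+\sigma_0)$ and $\cos(\beta_0-\sigma_0)$ lie in $[0.987,0.995]$. Therefore
\begin{equation}\label{rho}
|\rho-\lambda|\le0.02M .
\end{equation}

Let $v',\lambda',\rho'$ belong to the quarter across the mirror. The difference of the two core motions is a rigid velocity field, equal to $v-v'$ at $c_{-1}$ and at $a_0$. Its component along the mirror is the same at both points, so $\rho=\rho'$. Its component along the normal $\mathbf n=\e(150^\circ)$ is $(\lambda+\lambda')\cos(30^\circ+\alpha_0)$ at $c_{-1}$, and is smaller by $2\rho\cos(30^\circ-\beta_0)$ at $a_0$. By \eqref{mirror}, its angular velocity is $-\rho/s$. By \eqref{rho}, its value at $O$ is within $0.04M$ of $A\rho\,\mathbf n$, where
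\[
A=2\cos(30^\circ+\alpha_0)+|Oc_{-1}|/s>3 .
\]

The three such differences around $O$ sum to zero. Hence $\rho_1+\rho_2+\rho_3=0$ and $|\sum\rho_j\mathbf n_j|\le0.04M$, where the normals $\mathbf n_j$ are $120^\circ$ apart. The component of this sum along $\mathbf n_j$ is $\frac32\rho_j$. So \eqref{rho} gives $|\lambda|\le0.05M$ for every quarter, and $M=0$.
\end{proof}

\section{Theorem proofs}\label{sec:proofs}

We first lift the stress and the rigidity from the plane to the packing.

\begin{lemma}\label{lem:certificate}
For large even $N$, the packing $\mathcal P_N$ has an isotropic self-stress $\omega$ such that, for every $\Lambda$, each infinitesimal flex of the support of $\omega$ is trivial.
\end{lemma}

\begin{proof}
\emph{The stress.} Spread each force of Proposition \ref{prop:stress} evenly over the contacts that lift its edge. Their fiber vectors are zero, or come in opposite pairs at each ball. So we obtain a self-stress, and its tensor has no terms mixing the plane with the fiber. By rotational symmetry, the planar part is $\Pi I$. The chains $a_i$ make $\Pi$ at least a constant times $N$.

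The fiber part comes from edges of lengths $s$ and $r$, so it is bounded. An edge of length $r$ contributes a multiple of $\hat h\hat h^T$. An edge of length $s$ contributes a multiple of $\sum_{j\in G}(\pm1,y_j)(\pm1,y_j)^T$, with the sign determined by its colors. Its mirror image in the axis of the beam has $\cA$ and $\cC$ exchanged, and so has the opposite sign. The terms mixing $h$ with $y$ cancel, and the total lies in $\mathcal D$.

In the columns of the $u_i$, put a small uniform stress on the contacts given by internal vectors in $\Gamma$. The fiber part is still bounded and in $\mathcal D$. For large $N$, Lemma \ref{lem:iso} gives positive stresses on all internal contacts of the full columns that bring the fiber part to $\Pi I$. This defines $\omega$.

\emph{The strain of the fiber.} Let $(v,\zeta)$ be a flex of the support. After subtracting an infinitesimal rotation, $E$ maps the fiber to itself and is symmetric there. Average \eqref{flex} over $x$ and over both signs, for two full columns. This shows that $\langle g_j,Eg_j\rangle=\varepsilon$ is independent of $j$. The internal contacts then give $\langle g_i,Eg_j\rangle=\varepsilon$ in different blocks, and $-\varepsilon$ in one block. For $g=\sum_{b_1}g_j=\sum_{b_2}g_j$, we obtain both $\langle g,Eg\rangle=16\varepsilon$ and $\langle g,Eg\rangle=-8\varepsilon$. So $\varepsilon=0$, and $E$ vanishes on the fiber. The velocities are therefore periodic on each column.

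\emph{The columns.} Consider one beam. By Proposition \ref{prop:columns}(a), $\zeta$ has a single value on the core and on the $c_i$ with $i\ge0$. Subtract this value. By the same result, $v$ is constant on each column of the core, since each has two nonparallel edges of length $s$. Also the component of $v$ along $c_if_i$ is constant on the column of $c_i$. By part (b), $\zeta=0$ on every $u_i$.

Consider the remaining component of $v$ on the column of $c_i$. Neither $c_iu_i$ nor $c_iu_{i+1}$ is parallel to $c_if_i$. So by \eqref{flex}, this component agrees on any two balls that touch a common ball of $u_i$ or of $u_{i+1}$. The vectors $g_j\pm g_l$, with $j,l$ in a common group, generate the points of $\mathcal L$ with parity vector zero. Hence, if $\pi$ is a parity vector occurring in $u_i$ or $u_{i+1}$, the component is constant on the balls whose parity vector is at Hamming distance 1 from $\pi$.

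One class of $u_i$ gives two such sets, which cover the column. A class of $u_{i+1}$ is different, so it gives a set that meets both. Thus $v$ is constant on the column of $c_i$. It is then constant on the column of $u_i$, by the edge $u_if_i$ and an edge to a neighboring $c_j$ with $j\ge0$.

By part (c), $\zeta=0$ on the $a_i$ and on $c_{-1}$, and the component of $v$ along each of their edges of length $s$ is constant. So $v$ is constant on $a_N$, which has two such edges. Using the unit edges, it is constant on $a_{N-1},\dots,a_0$ in turn, and on $c_{-1}$.

Adjacent beams share columns, so $\zeta$ is constant on the whole packing. The planar velocities now form a flex of $\mathcal F_N$, which is trivial by Proposition \ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
We follow the annulus argument of \cite{HTG}, adapted to one-sided constraints. Below, $C$ denotes constants that depend on $N$ and $\Lambda$. For each contact in the support of $\omega$, the squared length changes by
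\[
e_{ij}=2(p_i-p_j)\cdot(w_i-w_j)+|w_i-w_j|^2\ \ge\ -\delta .
\]
Assume $|w|\le1$. The volume condition gives $\tr E\le C|w|^2$. By \eqref{work}, the stress energy satisfies
\[
\sum\omega_{ij}e_{ij}=2\Pi\tr E+\sum\omega_{ij}|w_i-w_j|^2\le C|w|^2 .
\]
Every term on the left is at least $-\omega_{ij}\delta$, and every $\omega_{ij}$ is positive. So $|e_{ij}|\le C(\delta+|w|^2)$ for each of these contacts.

By Lemma \ref{lem:certificate}, the linear part of the map $w\mapsto(e_{ij})$ is injective on $\mathcal C$. Its smallest singular value is therefore positive, and we obtain
\[
|w|\le K(\delta+|w|^2)
\]
for some $K\ge1$. If $|w|<1/(2K)$, this gives $|w|\le2K\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jam}]
By polar decomposition and a translation, any continuous motion can be carried into $\mathcal C$ by a continuous family of congruences. Theorem \ref{thm:almost} with $\delta=0$ then shows that it is constant.

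A period of the honeycomb has area at least $N^2$ and contains $O(N)$ vertices. Each column has at most four balls per period of $\Gamma$, and $\Gamma$ depends only on $d$. So the density is at most $C_d/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
Choose $\delta$ so small that $\eta_1<\eta_2$, and that a displacement with $E=0$ and $|w|\le\eta_1$ moves each ball by less than $1/2$. Take a path in the configuration space that starts at $\mathcal P_N$. Lift it to $\R^d$, and translate it so that the chosen ball stays fixed. By Theorem \ref{thm:almost}, no ball ever reaches the initial position of another. So the $(n-1)!$ relabellings that fix the chosen ball lie in different path components. Each is an interior point, because $\delta>0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In every dimension $d\ge16$, strict jamming imposes no lower bound on the density of a packing of congruent balls. The differences in height that earlier constructions obtain from unequal radii are produced here by a contracting linkage. Several questions remain.

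\paragraph{Low dimensions}
We have not settled the problem for $2\le d\le15$, which includes the two physical dimensions. The bound 16 comes only from our choice of fiber. Another family of columns with the same distances, and with the stress and rigidity properties of Section \ref{sec:columns}, could lower it. In the plane there is no fiber, and a different idea is needed.

\paragraph{Sharper constants}
The smallest forces in $\mathcal P_N$ decay exponentially with $N$, so our proof gives very small radii in Theorem \ref{thm:almost}. It would be interesting to find sparse packings that remain trapped when the balls shrink by a power of the density.

\paragraph{Other containers}
The tori in Theorem \ref{thm:components} are adapted to the packing. We do not know whether the configuration space of hard spheres in a cube can be disconnected at arbitrarily low density.

\begin{thebibliography}{99}
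\bibitem{Bor} K. B\"or\"oczky. \"Uber stabile Kreis- und Kugelsysteme. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 7:79--82, 1964.
\bibitem{CGKM} G. Carlsson, J. Gorham, M. Kahle, and J. Mason. Computational topology for configuration spaces of hard disks. arXiv:1108.5719, 2011.
\bibitem{Connelly} R. Connelly. Rigidity of packings. \emph{European J. Combin.}, 29:1862--1871, 2008.
\bibitem{CSS} R. Connelly, J. D. Shen, and A. D. Smith. Ball packings with periodic constraints. \emph{Discrete Comput. Geom.}, 52:754--779, 2014.
\bibitem{CS} J. H. Conway and N. J. A. Sloane. What are all the best sphere packings in low dimensions? \emph{Discrete Comput. Geom.}, 13:383--403, 1995.
\bibitem{DC} R. C. Dennis and E. I. Corwin. Dionysian hard sphere packings are mechanically stable at vanishingly low densities. \emph{Phys. Rev. Lett.}, 128:018002, 2022. arXiv:2006.11415.
\bibitem{Diaconis} P. Diaconis. The Markov chain Monte Carlo revolution. \emph{Bull. Amer. Math. Soc.}, 46:179--205, 2009.
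\bibitem{DTSC} A. Donev, S. Torquato, F. H. Stillinger, and R. Connelly. Jamming in hard sphere and disk packings. \emph{J. Appl. Phys.}, 95:989--999, 2004.
\bibitem{Hollmer} P. H\"ollmer, N. Noirault, B. Li, A. C. Maggs, and W. Krauth. Sparse hard-disk packings and local Markov chains. arXiv:2109.13343, 2021.
\bibitem{HTG} M. Holmes-Cerfon, L. Theran, and S. J. Gortler. Almost-rigidity of frameworks. arXiv:1908.03802, 2019.
\bibitem{Kahle} M. Kahle. Sparse locally-jammed disk packings. \emph{Ann. Comb.}, 16:773--780, 2012.
\bibitem{RW} B. Roth and W. Whiteley. Tensegrity frameworks. \emph{Trans. Amer. Math. Soc.}, 265:419--446, 1981.
\bibitem{TS07} S. Torquato and F. H. Stillinger. Toward the jamming threshold of sphere packings: tunneled crystals. \emph{J. Appl. Phys.}, 102:093511, 2007.
\bibitem{TS10} S. Torquato and F. H. Stillinger. Jammed hard-particle packings: from Kepler to Bernal and beyond. \emph{Rev. Mod. Phys.}, 82:2633--2672, 2010.
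\end{thebibliography}

\end{document}
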